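\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oD}{\overline{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the doubly Feller property]{A short proof of the doubly Feller property of Brownian motions with Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsuura proved that Brownian motion with Robin boundary condition on an unbounded Lipschitz domain is strong Feller, and that it is also Feller when the Robin coefficient is bounded away from zero. We give a short proof, including the construction of the process from every starting point. It rests on one reflection argument and one explicit supersolution, and uses no heat kernel estimate. The proof also allows the coefficient to decay like $1/|x|$.
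\end{abstract}
\maketitle

\section{Introduction}

Consider a domain $D\subset\R^d$, $d\ge2$, whose boundary is locally a Lipschitz graph, and a locally bounded function $\beta\ge0$ on $\partial D$. The heat equation with Robin boundary condition is
\begin{equation}\label{eq:heat}
\partial_tu=\tfrac12\Delta u\ \text{ in }D,\qquad \tfrac12\nabla u\cdot N+\beta u=0\ \text{ on }\partial D,
\end{equation}
where $N$ is the outer unit normal. It describes the reflecting Brownian motion $X^0$ on $\oD$, killed at rate $\beta$ per unit of boundary local time. The killed process $Y$ is called \emph{doubly Feller} if its semigroup maps bounded Borel functions to continuous ones (the strong Feller property) and preserves the continuous functions vanishing at infinity (the Feller property).

Bass and Hsu \cite{BH} study $X^0$ on bounded Lipschitz domains, and Nittka \cite{N} treats Robin semigroups on such domains. On an unbounded domain with no uniform control of the boundary, $X^0$ need not be Feller; see \cite[Remark~2.2]{Ma2}. Matsuura \cite[Theorem~2.7]{Ma} shows that $Y$ is nevertheless always strong Feller, and is Feller if $\beta$ is bounded away from zero. He deduces a compact embedding theorem for domains that are thin at infinity.

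The proof in \cite{Ma} has several stages. A Stampacchia--Moser argument at the boundary gives continuity of the Neumann resolvent, and $X^0$ is then obtained from the criterion of Shin and Trutnau \cite{ST}. Next, $D$ is exhausted by bounded Lipschitz domains, part processes are identified, and locally uniform estimates of local times and exit times are derived with the help of Gaussian bounds. Finally, Maz'ya's inequality yields ultracontractivity and a Gaussian bound for the Robin kernel, from which the Feller property follows. The sequel \cite{Ma2} shortens the identification of the part processes, but keeps the exhaustion and relies on the construction in \cite{Ma}.

We replace these stages by two arguments. The first is local. After the boundary is flattened, the boundary term in \eqref{eq:heat} is the divergence of a bounded vector field, so even reflection turns a boundary point into an interior point. The classical interior H\"older estimate then gives the strong Feller property directly for the Robin semigroup. The same statement provides what is needed to construct $X^0$ and its local time. The reflection method is known: see \cite[Section~2.4.3]{Tr}, \cite[Remark~3.10]{BH}, and especially Nittka \cite{N}, whose elliptic argument we use in a local parabolic form.

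The second argument gives the Feller property. If a smooth positive function $h$ on $\R^d$ satisfies
\begin{equation}\label{eq:idea}
\tfrac12\Delta h\le ch\ \text{ in }D,\qquad \tfrac12|\nabla h|\le\beta h\ \text{ on }\partial D,
\end{equation}
then $e^{ct}h$ is a supersolution of \eqref{eq:heat}, \emph{whatever the direction of the normal}. The function $h(x)=(1+|x|^2)^{-b/2}$ satisfies \eqref{eq:idea} for small $b>0$ and vanishes at infinity. Thus the shape of $D$ at infinity plays no role. Deriving the Feller property from a decaying supersolution goes back to Azencott \cite{Az}; see also \cite{PS}. Our observation is that the Robin condition supplies such a function on all these domains at once.

Section~2 states the results. Section~3 contains the reflection argument, and Section~4 constructs $X^0$ and its local time. The doubly Feller property and the compact embedding are proved in Section~5. Section~6 recalls why the Neumann form is conservative. No result of \cite{Ma} or \cite{Ma2} is used.

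\medskip
\noindent\textbf{Notation.}
\begin{enumerate}
\item $m$ or $dx$ is Lebesgue measure, and $\sigma$ is $(d-1)$-dimensional Hausdorff measure on $\partial D$. Open balls are written $B(x,r)$, with $B(r)=B(0,r)$. We put $\chi_n(x)=(2-|x|/n)^+\wedge1$, so that $\chi_n\uparrow1$ and $|\nabla\chi_n|\le1/n$.
\item $\cB_b(\oD)$ is the space of bounded Borel functions. $C_b(\oD)$, $C_c(\oD)$ and $C_\infty(\oD)$ consist of the continuous functions that are, respectively, bounded, compactly supported, and vanishing at infinity.
\item $(\cdot,\cdot)$ and $\|\cdot\|_2$ refer to $L^2(D)$. For a form $\cE$ we set $\cE_c=\cE+c(\cdot,\cdot)$.
\end{enumerate}

\section{Framework and main results}

The following condition is in force throughout.

\begin{condition}\label{cond}
Each point of $\partial D$ has a neighbourhood in which, after a rigid motion, $D$ coincides with $\{(x',x_d)\mid x_d>\gamma(x')\}$ for a Lipschitz function $\gamma:\R^{d-1}\to\R$. The function $\beta:\partial D\to[0,\infty)$ is Borel and locally bounded.
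\end{condition}

The hypothesis on $D$ in \cite[Condition~2.5]{Ma} is that each compact subset of $\oD$ has a bounded open neighbourhood whose intersection with $D$ is a bounded Lipschitz domain. Applied to single points, it gives the hypothesis above.

We use the basic Sobolev theory of such domains; see \cite[Theorem~3.22]{AF} and \cite[Chapter~4]{EG}. We have $m(\partial D)=0$, the measure $\sigma$ is Radon, and $C_c^\infty(\R^d)|_D$ is dense in $H^1(D)$. The restriction $H^1(D)\to L^2(D\cap B(R))$ is compact. The trace $H^1(D)\to L^2_{\rm loc}(\partial D,\sigma)$ is continuous, commutes with truncation, and is the usual restriction for functions continuous on $\oD$. The divergence theorem holds for $H^1$ fields with bounded support.

It follows that
\[
\cE^0(f,g)=\frac12\int_D\nabla f\cdot\nabla g\,dx,\qquad f,g\in H^1(D),
\]
is a regular, strongly local Dirichlet form on $L^2(\oD,m)$. The Robin form is the Dirichlet form
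\[
\cE(f,g)=\cE^0(f,g)+\int_{\partial D}fg\,\beta\,d\sigma,\qquad
\cD(\cE)=\{f\in H^1(D)\mid \cE(f,f)<\infty\}.
\]
Let $T_t^0$ and $T_t$ be the corresponding sub-Markovian semigroups on $L^2(D)$.

Boundary values are understood as traces. These agree $\sigma$-a.e.\ with the quasi-continuous versions used in \cite{FOT,Ma}. Indeed, continuity of the trace shows that $\one_K\sigma$ has finite energy integral for compact $K$, so $\sigma$ charges no set of zero capacity \cite[Section~2.2]{FOT}. A suitable sequence of smooth approximations of $f$ therefore converges $\sigma$-a.e.\ to both the trace and the quasi-continuous version.

Our first statement contains all the regularity we need. Here ``locally bounded'' means essentially bounded on each compact subset of $I\times\oD$.

\begin{theorem}\label{thm:reg}
Let $I$ be an open interval, and let $F:I\times D\to\R^d$ and $g:I\times\partial D\to\R$ be measurable and locally bounded. Suppose that $u\in C(I;H^1(D))$ satisfies
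\begin{equation}\label{eq:weak}
\frac{d}{dt}\int_Du\varphi\,dx+\int_D\Bigl(\frac12\nabla u+F\Bigr)\cdot\nabla\varphi\,dx+\int_{\partial D}g\varphi\,d\sigma=0
\end{equation}
in the sense of distributions on $I$, for every compactly supported Lipschitz function $\varphi$ on $\R^d$. Then $u$ has a continuous version on $I\times\oD$. A family of such solutions is equicontinuous at each point of $I\times\oD$ if $u$, $F$ and $g$ have local bounds common to the family.
\end{theorem}

The next theorem provides the objects from which $Y$ is built.

\begin{theorem}\label{thm:proc}
\textup{(i)} There is a conservative Hunt process $X^0=(\{X^0_t\},\{P_x\}_{x\in\oD})$ with continuous paths, associated with $(\cE^0,H^1(D))$, whose transition function satisfies $p_t^0(x,\cdot)\ll m$ and $p_t^0(\cB_b(\oD))\subset C_b(\oD)$ for all $t>0$ and $x\in\oD$.

\textup{(ii)} The measure $\sigma$ is the Revuz measure of a unique positive continuous additive functional $L$ of $X^0$ in the strict sense, that is, with no exceptional starting points.
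\end{theorem}

Let $Y$ be the subprocess of $X^0$ with transition function
\begin{equation}\label{eq:pt}
p_tf(x)=E_x\bigl[e^{-A_t}f(X_t^0)\bigr],\qquad A_t=\int_0^t\beta(X_s^0)\,dL_s,\qquad x\in\oD.
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
\textup{(i)} $p_t(\cB_b(\oD))\subset C_b(\oD)$ for every $t>0$.

\textup{(ii)} Suppose that for some $b>0$,
\begin{equation}\label{eq:beta}
\beta(z)\ge\frac{b}{1+|z|}\qquad\text{for $\sigma$-a.e. }z\in\partial D.
\end{equation}
Then $p_t(C_\infty(\oD))\subset C_\infty(\oD)$ for every $t>0$. In particular, this holds if the $\sigma$-essential infimum of $\beta$ is positive.
\end{theorem}

\begin{corollary}\label{cor}
If the $\sigma$-essential infimum of $\beta$ is positive and $m(D\cap B(x,1))\to0$ as $|x|\to\infty$ in $\oD$, then $\cD(\cE)$ is compactly embedded in $L^2(D)$.
\end{corollary}

\begin{remark}
A Hunt process associated with $\cE^0$ whose resolvent maps $C_c(\oD)$ into $C_b(\oD)$ has the same resolvent as $X^0$ at every point, and hence the same law. So $X^0$ is the process of \cite[Theorem~2.6]{Ma}, and the last two statements contain \cite[Theorem~2.7 and Corollary~2.8]{Ma}.
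\end{remark}

\section{Proof of Theorem~\ref{thm:reg}}

\subsection{Reflection at the boundary}
We quote the interior De Giorgi--Nash--Moser theorem in the following form; see \cite[Chapter~III, Theorems~8.1 and~10.1]{LSU} or \cite{AS}.

\begin{theorem}\label{thm:nash}
Let $J$ be a bounded open interval and $V\subset\R^d$ an open cube. Let $a$ be a measurable symmetric matrix field on $V$ with eigenvalues in $[\Lambda^{-1},\Lambda]$, and let $G\in L^\infty(J\times V;\R^d)$. If $v\in C(\overline J;H^1(V))$ is a distributional solution of
\begin{equation}\label{eq:int}
\partial_tv=\dv(a\nabla v+G)\qquad\text{in }J\times V,
\end{equation}
then $v$ has a locally H\"older continuous version. On a compact set $K\subset J\times V$, its H\"older exponent and norm are controlled by $K$, $J$, $V$, $\Lambda$ and upper bounds for $\|v\|_{L^2(J\times V)}$ and $\|G\|_\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
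The assertions are local, and Theorem~\ref{thm:nash} applies directly near points of $D$. Take a boundary point as the origin, with $\gamma$ as in Condition~\ref{cond}. The map $\Phi(y)=(y',y_d+\gamma(y'))$ is bi-Lipschitz and preserves volume. For a small cube $V=(-r,r)^d$, it maps $V_+=V\cap\{y_d>0\}$ onto $D\cap\Phi(V)$. With $W=(\Phi')^{-1}$, define on $V_+$
\[
v=u\circ\Phi,\qquad a=\tfrac12WW^{T},\qquad G=W(F\circ\Phi)-\hat g\,e_d,
\]
where $\hat g(t,y')=g(t,\Phi(y',0))\sqrt{1+|\nabla\gamma(y')|^2}$.

Let $\psi\in C_c^\infty(V)$ and $\varphi=\psi\circ\Phi^{-1}$. Since $\hat g$ does not depend on $y_d$,
\[
\int_{\partial D}g\varphi\,d\sigma=\int\hat g(t,y')\psi(y',0)\,dy'=-\int_{V_+}\hat g\,\partial_d\psi\,dy.
\]
Hence \eqref{eq:weak} becomes
\begin{equation}\label{eq:half}
\frac{d}{dt}\int_{V_+}v\psi\,dy+\int_{V_+}(a\nabla v+G)\cdot\nabla\psi\,dy=0.
\end{equation}
Let $S(y',y_d)=(y',-y_d)$, and for $y_d<0$ put
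\[
v(t,y)=v(t,Sy),\qquad a(y)=Sa(Sy)S,\qquad G(t,y)=SG(t,Sy).
\]
Even reflection is bounded from $H^1(V_+)$ to $H^1(V)$, so $v\in C(I;H^1(V))$. Equation \eqref{eq:half} with $\psi+\psi\circ S$ in place of $\psi$ is exactly \eqref{eq:int} tested against $\psi$. The matrix $a$ is bounded and uniformly elliptic, and $G$ is bounded in terms of the local bounds for $F$ and $g$. Both assertions now follow from Theorem~\ref{thm:nash}.
\end{proof}

\subsection{Application to the semigroups}

\begin{lemma}\label{lem:sg}
\textup{(i)} For $t>0$, the functions $T_tf$ with $f\in C_c(\oD)$ and $\|f\|_\infty\le1$ have versions that are equicontinuous at each point of $\oD$. The same holds for $T_t^0$.

\textup{(ii)} For $\phi\in C_c^\infty(\R^d)$, the function $(t,x)\mapsto T_t^0\phi(x)$ has a continuous version on $[0,\infty)\times\oD$, equal to $\phi$ at $t=0$.
\end{lemma}

\begin{proof}
(i) By the spectral theorem, $u(t)=T_tf$ belongs to $C^1((0,\infty);\cD(\cE))$ and satisfies $(\partial_tu,\varphi)=-\cE(u,\varphi)$ for $\varphi\in\cD(\cE)$. This gives \eqref{eq:weak} with $F=0$ and $g=\beta u$. Since $|u|\le1$ and $|g|\le\beta$, Theorem~\ref{thm:reg} applies. The case $\beta=0$ covers $T_t^0$.

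(ii) Put $u(t)=T_t^0\phi$ for $t\ge0$ and $u(t)=\phi$ for $t<0$. Then $u\in C(\R;H^1(D))$, and \eqref{eq:weak} holds on $I=\R$ with $g=0$ and $F=-\frac12\one_{\{t<0\}}\nabla\phi$.
\end{proof}

From now on we use these continuous versions. To pass to Borel functions, note that for any family $k(x,\cdot)$ of subprobability measures on $\oD$ and any $g\in\cB_b(\oD)$,
\begin{equation}\label{eq:tv}
|kg(x)-kg(y)|\le\|g\|_\infty\sup_{f\in C_c(\oD),\ \|f\|_\infty\le1}|kf(x)-kf(y)|,
\end{equation}
because the supremum is the total variation norm of $k(x,\cdot)-k(y,\cdot)$.

\section{Proof of Theorem~\ref{thm:proc}}

\subsection{Construction of the process}
A regular, strongly local Dirichlet form has an associated Hunt process whose paths are continuous up to its lifetime \cite[Theorems~7.2.1 and~7.2.2]{FOT}. Let $Z$ be such a process for $\cE^0$, with transition function $q_t$. Its lifetime is infinite from $m$-a.e.\ starting point; this classical fact is Lemma~\ref{lem:cons} below.

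We have to remove the exceptional starting points. The first two steps follow the usual scheme, as in \cite{ST} and \cite[Section~5]{Ma}. Continuity at time zero then comes from Lemma~\ref{lem:sg}~(ii) and Doob's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:proc}~\textup{(i)}]
\emph{Step 1: the transition function.}
The Riesz representation theorem gives subprobability measures $p_t^0(x,\cdot)$ with $p_t^0f(x)=T_t^0f(x)$ for all $f\in C_c(\oD)$ and $x\in\oD$. By Lemma~\ref{lem:sg}~(i) and \eqref{eq:tv}, $p_t^0(\cB_b(\oD))\subset C_b(\oD)$. Testing against a countable dense subset of $C_c(\oD)$ shows that, for each $t$, we have $p_t^0(x,\cdot)=q_t(x,\cdot)$ for a.e.\ $x$. Thus the identities
\[
p_t^01=1,\qquad p_t^0\one_B=0\ \text{ if }m(B)=0,\qquad p_s^0p_t^0f=p_{s+t}^0f\ \text{ for }f\in\cB_b(\oD),
\]
taken in this order, hold almost everywhere and hence, by continuity, everywhere.

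\emph{Step 2: positive times.}
Fix $x\in\oD$. Kolmogorov's extension theorem gives a Markov process $(X^0_t,P_x)$, indexed by the positive rationals, with marginals $p_t^0(x,\cdot)$ and transition function $p_t^0$. By Step~1, for rational $\eps>0$ the process $X^0_{\eps+\,\cdot}$ has the same finite-dimensional laws as $Z$ started from $p_\eps^0(x,\cdot)\ll m$. So $X^0$ extends almost surely to a continuous $\oD$-valued path on $(0,\infty)$. After each such $\eps$ the extension has the law of this copy of $Z$. It is therefore Markov, with marginals $p_t^0(x,\cdot)$ and transition function $p_t^0$, at all positive real times.

\emph{Step 3: time zero.}
Given $r>0$, choose $\phi\in C_c^\infty(B(x,r))$ with $0\le\phi\le1$ and $\phi(x)=1$. By Lemma~\ref{lem:sg}~(ii),
\[
M_s=1-T^0_{t-s}\phi(X^0_s),\qquad 0<s\le t,
\]
is a continuous nonnegative martingale with mean $1-T_t^0\phi(x)$. For small $t$, the same lemma gives $T_s^0\phi\le1/2$ on the compact set $\oD\cap\partial B(x,r)$ for all $s\le t$. A path that is outside $B(x,r)$ at some time in $(0,t]$ either meets this set during $(0,t]$ or is outside $B(x,r)$ at time $t$. In both cases $\sup_sM_s\ge1/2$. By Doob's inequality,
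\[
P_x\Bigl(\sup_{0<s\le t}|X^0_s-x|>r\Bigr)\le2\bigl(1-T_t^0\phi(x)\bigr)\longrightarrow0\qquad(t\downarrow0).
\]
Hence $X_s^0\to x$ almost surely as $s\downarrow0$, and we may regard $P_x$ as a law on $C([0,\infty);\oD)$.

A Markov process with continuous paths whose semigroup preserves $C_b(\oD)$ is strong Markov \cite[Theorem~I.8.11]{BG}. With the usual augmented filtration, $X^0$ is thus a Hunt process.
\end{proof}

\subsection{The boundary local time}
We use the strict Revuz correspondence \cite[Theorem~5.1.7]{FOT}. For a conservative process with absolutely continuous transition function, it says that a measure $\mu$ is the Revuz measure of a unique positive continuous additive functional in the strict sense if there are Borel sets $K_n\uparrow\oD$ such that:
\begin{itemize}
\item[(a)] the exit times from $K_n$ tend to infinity $P_x$-a.s.\ for every $x$;
\item[(b)] each $\one_{K_n}\mu$ is finite, has finite energy integral, and has an essentially bounded $1$-potential.
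\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:proc}~\textup{(ii)}]
Take $K_n=\oD\cap\overline{B(n)}$. Path continuity gives (a), and we have seen that $\one_{K_n}\sigma$ is finite and has finite energy integral. Its $1$-potential is the nonnegative function $U\in H^1(D)$ with
\[
\cE_1^0(U,\varphi)=\int_{K_n\cap\partial D}\varphi\,d\sigma,\qquad\varphi\in H^1(D).
\]
The function $e^tU$ satisfies \eqref{eq:weak} with $F=0$ and $g=-e^t\one_{K_n}$. So $U$ is continuous on $\oD$, and $U\le C$ on $K_n$ for some $C\ge0$. As $w=(U-C)^+$ vanishes on $K_n$, we get $\cE_1^0(w,w)\le\cE_1^0(U,w)=0$. Thus $U\le C$ on $\oD$, which proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Since $\beta$ is locally bounded, $A$ is a finite positive continuous additive functional in the strict sense, with Revuz measure $\beta\sigma$. Killing by such a functional adds the $L^2$ inner product of its Revuz measure to the Dirichlet form \cite[Theorem~6.1.1]{FOT}. That is,
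\begin{equation}\label{eq:fk}
p_tf=T_tf\quad m\text{-a.e.},\qquad t>0,\ f\in C_c(\oD).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}~(i)}
We show that \eqref{eq:fk} holds everywhere by first running $X^0$ for a short time. This standard device also appears in \cite[Section~6]{Ma}. Here we need it only for one starting point at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}~\textup{(i)}]
Let $f\in C_c(\oD)$, $x\in\oD$ and $s,t>0$. By the Markov property, \eqref{eq:fk} and $p_s^0(x,\cdot)\ll m$,
\[
E_x\bigl[e^{-(A_{s+t}-A_s)}f(X^0_{s+t})\bigr]=E_x\bigl[p_tf(X_s^0)\bigr]=E_x\bigl[T_tf(X_s^0)\bigr].
\]
Let $s\downarrow0$. Since $X^0$, $A$, $f$ and $T_tf$ are continuous, bounded convergence gives
\begin{equation}\label{eq:every}
p_tf(x)=T_tf(x)\qquad\text{for every }x\in\oD.
\end{equation}
The claim follows from Lemma~\ref{lem:sg}~(i) and \eqref{eq:tv}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}~(ii) and Corollary~\ref{cor}}
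Assume \eqref{eq:beta}, and put $h(x)=(1+|x|^2)^{-b/2}$ and $c=b(b+2)$. Then
\[
\frac{|\nabla h|}{h}=\frac{b|x|}{1+|x|^2}\le\frac{2b}{1+|x|},\qquad
\frac{\Delta h}{h}=\frac{c|x|^2}{(1+|x|^2)^2}-\frac{bd}{1+|x|^2}\le c.
\]
Thus \eqref{eq:idea} holds, with the boundary inequality valid $\sigma$-a.e.

\begin{lemma}\label{lem:bar}
If $f\in C_c(\oD)$ and $f\le h$, then $T_tf\le e^{ct}h$ on $\oD$ for all $t>0$.
\end{lemma}

\begin{proof}
Put $u=e^{-ct}T_tf\in\cD(\cE)$ and $w=(u-h)^+$. On the set $\{u>h\}$, in $D$ and on $\partial D$ alike, we have $w\le u$, $h\le u$ and $|\nabla h|\le2bu$. Off this set $w=0$, and $\nabla w=0$ a.e. Hence $w\in\cD(\cE)$, and the integrals defining $\cE_c(h,w)$ converge absolutely, even though $h$ need not lie in $L^2(D)$. By the divergence theorem and \eqref{eq:idea},
\[
\cE_c(h,\chi_nw)=\int_D\bigl(ch-\tfrac12\Delta h\bigr)\chi_nw\,dx+\int_{\partial D}\bigl(\beta h+\tfrac12\nabla h\cdot N\bigr)\chi_nw\,d\sigma\ge0.
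\]
Dominated convergence on the left gives $\cE_c(h,w)\ge0$. Therefore, for $t>0$,
\[
\frac12\frac{d}{dt}\|w\|_2^2=(\partial_tu,w)=-\cE_c(u,w)=-\cE_c(w,w)-\cE_c(h,w)\le0.
\]
As $t\downarrow0$, $w$ tends to $(f-h)^+=0$ in $L^2(D)$. So $w=0$ a.e., and by continuity everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\textup{(ii)}]
Each $f\in C_c(\oD)$ satisfies $|f|\le Ch$ for some $C>0$. By \eqref{eq:every} and Lemma~\ref{lem:bar}, $p_tf$ is continuous and $|p_tf|\le Ce^{ct}h$. Hence $p_tf\in C_\infty(\oD)$. This extends to $f\in C_\infty(\oD)$, because $C_c(\oD)$ is dense in that space and $p_t$ is a contraction for $\|\cdot\|_\infty$.
\end{proof}

The compact embedding can be proved without the process. We apply the argument behind Maz'ya's inequality \cite{Mz} on each cube of a grid. Write $\|v\|_{BV(Q)}=\|v\|_{L^1(Q)}+|\nabla v|(Q)$.

\begin{proof}[Proof of Corollary~\ref{cor}]
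For $f\in\cD(\cE)$, let $v=f^2$ on $D$ and $v=0$ elsewhere. The distributional gradient of $v$ on $\R^d$ is the measure $2f\nabla f\,\one_D\,dx-f^2N\,d\sigma$. This is the divergence theorem for smooth $f$, and follows by density in general. Since $\beta$ is essentially bounded away from zero, $\|v\|_{BV(\R^d)}\le C\cE_1(f,f)$.

Tile $\R^d$, up to a null set, by open cubes $Q$ of diameter $1$. H\"older's inequality and the Sobolev embedding $BV(Q)\subset L^{d/(d-1)}(Q)$ \cite[Corollary~3.49]{AFP} give
\[
\int_{D\cap Q}f^2\,dx\le C_d\,m(D\cap Q)^{1/d}\,\|v\|_{BV(Q)}.
\]
Summing over the cubes that meet $D\setminus B(R)$, we obtain
\[
\int_{D\setminus B(R)}f^2\,dx\le C'\,\cE_1(f,f)\sup_{x\in D\setminus B(R)}m(D\cap B(x,1))^{1/d}.
\]
The supremum tends to zero as $R\to\infty$. Since each restriction $H^1(D)\to L^2(D\cap B(R))$ is compact, the embedding is a norm limit of compact operators.
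\end{proof}

\section{Proof of an auxiliary lemma}

The following fact is well known. We include a proof by Gaffney's weighted energy method \cite{G}.

\begin{lemma}\label{lem:cons}
For $m$-a.e.\ starting point, the lifetime $\zeta$ of $Z$ is almost surely infinite.
\end{lemma}

\begin{proof}
Let $G_1^0$ be the $1$-resolvent of $\cE^0$, and put $v_n=\chi_n-G_1^0\chi_n$. Then $\cE_1^0(v_n,\varphi)=\cE^0(\chi_n,\varphi)$ for $\varphi\in H^1(D)$. Take $\varphi=\rho v_n$ with $\rho(x)=e^{-|x|}$, and write $w_n=|v_n|+|\nabla v_n|$. Since $|\nabla\rho|=\rho$,
\[
\frac18\int_D\rho w_n^2\,dx\le\int_D\rho\Bigl(v_n^2+\frac12|\nabla v_n|^2-\frac12|v_n||\nabla v_n|\Bigr)dx\le\frac1{2n}\int_D\rho w_n\,dx.
\]
The Cauchy--Schwarz inequality gives $\int_D\rho v_n^2\,dx\le16n^{-2}\int_D\rho\,dx\to0$. On the other hand, $G_1^0\chi_n(x)\uparrow1-E^Z_x[e^{-\zeta}]$ for a.e.\ $x$, so $v_n(x)\to E_x^Z[e^{-\zeta}]$. This expectation therefore vanishes for a.e.\ $x$.
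\end{proof}

\end{document}
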